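\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fK}{{\mathbf k}}
\newcommand{\mF}{\mathbb F}
\newcommand{\mE}{\mathbb E}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title[The ratio of the Schmidt and analytic ranks]{On the ratio of the Schmidt and analytic ranks for forms of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over finite fields of characteristic at least $d$, large in terms of $d$ and $\ep$ only, the Schmidt rank of a $d$-linear form is at most $(1+\ep)(d-1)$ times its analytic rank. The linear dependence on $d$ is optimal.
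\end{abstract}

\maketitle

\section{Introduction}

A multilinear form over a finite field whose values are far from equidistributed is a sum of a few products of forms of lower degree, however many variables it has. The dependence of the number of products on the bias is now known up to a constant depending on the degree. In this paper we find the order of growth of this constant over large fields.

\begin{definition}
Let $V$ be a finite-dimensional vector space over a field $\fK$ and let $P$ be a form (a homogeneous polynomial) of degree $d\geq 2$ on $V$.
\begin{enumerate}
\item The \emph{Schmidt rank} $r(P)$ is the least $r$ for which $P=\sum_{i=1}^rQ_iR_i$ with forms $Q_i,R_i$ over $\fK$ of positive degrees.
\item If $\fK=\mF_q$ and $\psi$ is a non-trivial additive character, the \emph{analytic rank} is $a(P):=-\log_q|\mE_{v\in V}\psi(P(v))|$.
\end{enumerate}
\end{definition}

The first notion, also called strength \cite{AH}, is due to Schmidt \cite{S}, and the second to Gowers and Wolf \cite{GW}. We will use their analogues for systems of equations.

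\begin{definition}
Let $f=(f_1,\dots,f_s)$ be a system of polynomials on $\mF_q^n$.
\begin{enumerate}
\item We write $Z(f)\subset\mF_q^n$ for its set of zeros and put $\alpha(f):=n-\log_q|Z(f)|$.
\item If the $f_i$ are forms of degree $e\geq1$, then $\gamma(f)$ is the least number of forms over $\mF_q$, of degrees between $1$ and $e$, which generate an ideal containing all the $f_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dict}
Let $f$ be a system of forms of degree $d-1$ and let $P(w,x)=\sum_iw_if_i(x)$. Then $a(P)=\alpha(f)$ and $r(P)\leq\gamma(f)$. Every $d$-linear form has this shape.
\end{lemma}

\begin{proof}
The average of $\psi(P(w,x))$ over $w$ is the indicator function of $Z(f)$. An ideal which contains the $f_i$ contains $P$. For a multilinear form take $w$ to be the first argument.
\end{proof}

Adiprasito, Kazhdan and Ziegler \cite{AKZ} conjectured that $r(P)/a(P)$ is bounded on $d$-linear forms. Their main theorem gives the bound
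\[
r(P)\leq\frac{D_d\kappa_d}{1-\log_qd}\,a(P),\qquad q>d,
\]
under two assumptions: that Schmidt's theorem holds over $\bar\mF_q$ with a constant $D_d$, and that the Schmidt rank drops by at most a factor $\kappa_d$ on passing to $\bar\mF_q$. For $d=3$ they obtain $D_3\kappa_3=3$; see also \cite{CM1}.

The later results bound the partition rank, and hence the Schmidt rank. Cohen and Moshkovitz \cite{CM2} proved $r(P)\leq(2^{d-1}-1)a(P)+1$ when $q$ is large in terms of both $d$ and $a(P)$. Moshkovitz and Zhu \cite{MZ1} proved a quasi-linear bound for all $q$, and the bound $r(P)\leq(3+\frac2{q-1})a(P)$ for $d=3$. The conjecture was recently settled in \cite{CY}.

\begin{theorem}[Chen--Ye]\label{CY}
For every $d$ there is $C_d$ such that $r(P)\leq C_d\,a(P)$ for all $d$-linear forms over finite fields.
\end{theorem}

The proof in \cite{CY} loses factors exponential in $d$, even when $q$ is large. Our main result replaces the constant by one which is linear in $d$, with a condition on $q$ that does not involve $P$.

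\begin{theorem}\label{main}
Let $d\geq2$ and $0<\ep\leq1$. There is an explicit $q_1=q_1(d,\ep)$ such that the following holds.
\begin{enumerate}
\item If $q\geq q_1$ and $\operatorname{char}\mF_q\geq d$, then every $d$-linear form $P$ over $\mF_q$ satisfies
\[
r(P)\leq(1+\ep)(d-1)\,a(P).
\]
\item Over every finite field there is a non-zero $d$-linear form with $r(P)\geq\frac d8a(P)$. If $d$ is prime, there is one with $r(P)\geq\frac d2a(P)$.
\item If $q\geq q_1$ and $\operatorname{char}\mF_q>d$, then every form $P$ of degree $d$ over $\mF_q$, multilinear or not, satisfies
\[
r(P)\leq(1+\ep)\lfloor d/2\rfloor\,\alpha(\nabla P).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $c_d$ be the infimum of the numbers $c$ such that $r(P)\leq c\,a(P)$ for all $d$-linear forms over all sufficiently large finite fields of characteristic at least $d$. Then
\[
d/8\leq c_d\leq d-1,
\]
and $c_d\geq d/2$ for prime $d$.
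\end{corollary}

The first part of Theorem \ref{main} does not use multilinearity. For $e\geq1$ and $0<\eta\leq1/8$ put
\begin{equation}\label{q0}
M:=e\lceil2^e/\eta^2\rceil,\qquad q_0(e,\eta):=(2e)^{2^{M+2}/\eta}.
\end{equation}
We take $q_1(d,\ep):=q_0(d-1,\ep/(8d))$. By Lemma \ref{dict}, Theorem \ref{main}(1) is a special case of the next statement.

\begin{theorem}\label{systems}
If $q\geq q_0(e,\eta)$ and $\operatorname{char}\mF_q>e$, then every system $f$ of forms of degree $e$ over $\mF_q$ satisfies $\gamma(f)\leq(1+8\eta)\,e\,\alpha(f)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Some condition on $q$ is necessary. The form $P=x_1\cdots x_d$ has $r(P)=1$ and $a(P)=-\log_q(1-(1-1/q)^{d-1})$, so for fixed $q$ the best constant is at least exponential in $d$. Our $q_1$ is triply exponential in $d$ and is probably far too large.
\item In characteristic less than $d$ we obtain only the weaker constant of Remark \ref{small}.
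\item The factors in our decompositions need not be multilinear, so we make no claim about the partition rank.
\end{enumerate}
\end{remark}

Over an algebraically closed field, bounds linear in the degree come from a Taylor expansion at a smooth point. This idea goes back to Schmidt \cite{S} and was developed by Kazhdan, Lampert and Polishchuk \cite{KLP}; for versions with rational points see \cite{CM2,BL}. When $q$ is fixed and $\alpha(f)$ is large, there may be no smooth rational point on any component of the right dimension. Moreover the equations may be non-reduced, so that the Jacobian of $f$ does not detect the codimension.

We deal with both problems by passing repeatedly from a system to its tangent system. This operation is known in numerical analysis as deflation \cite{LVZ}. The new point is a monotone quantity, built from the successive Jacobian ranks, whose average is bounded by about $\alpha(f)$. It yields, after a bounded number of steps, a rational point at which the equations are almost unobstructed. The Taylor expansion at this point leaves a remainder with much smaller $\alpha$, and we iterate. The plan of removing a structured part and iterating on the remainder was proposed by Moshkovitz and Zhu \cite{MZ2} and used in \cite{CY}. Our proof does not rely on Theorem \ref{CY}.

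We do not determine the leading coefficient of $c_d$.

\begin{question}
Is $c_d=(\frac12+o(1))d$?
\end{question}

\section{Proof of Theorem \ref{main}(2)}

Lampert and Moshkovitz \cite{LM} used the determinant to separate the partition rank from the analytic rank. We need its Schmidt rank in prime size. We claim no novelty for the following proposition, which we recall as a result of Chen and Zhao \cite{CZ}; Chow groups were used for such bounds in \cite{GGIL}. We include a proof.

\begin{proposition}\label{det}
Let $\ell$ be a prime. If the $\ell\times\ell$ determinant lies in an ideal generated by forms $g_1,\dots,g_s$ of degrees between $1$ and $\ell-1$, then $s\geq\ell$.
\end{proposition}

\begin{proof}
We may assume that the field is algebraically closed. Suppose that $s<\ell$. Let $D\subset\bP:=\bP^{\ell^2-1}$ be the hypersurface of singular matrices. The localized top Chern class of the section $(g_i)$ of $\bigoplus_i\mathcal O(\deg g_i)$ is represented by a cycle of codimension $s$ in $\bP$, supported on the common zeros of the $g_i$ and hence on $D$ (see \cite[\S14.1]{F}). Its degree $\prod_i\deg g_i$ is prime to $\ell$. So it suffices to show that $\ell$ divides the degree of every irreducible $Y\subset D$ of codimension $s$ in $\bP$.

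Let $\tilde D:=\{(A,v):Av=0\}\subset\bP\times\bP^{\ell-1}$, and let $h,t$ be the hyperplane classes of the two factors. The class of $\tilde D$ is $(h+t)^\ell$. Since $\tilde D$ is a projective bundle over $\bP^{\ell-1}$, its Chow ring is generated by $h$ and $t$.

A kernel vector over the function field of $Y$ defines a subvariety $\tilde Y\subset\tilde D$ of codimension $s-1$ which maps birationally onto $Y$. Its class is an integral combination of the classes $h^{s-1-j}t^j$ with $0\leq j\leq s-1$. The push-forward of such a class from $\tilde D$ to $\bP$ is $\binom{\ell}{j+1}h^s$, and $\ell$ divides $\binom\ell{j+1}$ because $1\leq j+1<\ell$.
\end{proof}

Let $\Delta=(\Delta_1,\dots,\Delta_\ell)$ be the maximal minors of a generic $(\ell-1)\times\ell$ matrix $x$. Whatever the first $\ell-2$ rows are, a random last row makes the rows dependent with probability at least $q^{-2}$. Hence $\alpha(\Delta)\leq2$.

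If $d$ is prime we take $\ell=d$ and $P=\det$. Then $a(P)\leq2$ by Lemma \ref{dict} and $r(P)\geq d$ by Proposition \ref{det}.

If $d$ is composite we choose a prime $\ell$ with $d/2<\ell<d$. By the theorem of Ananyan and Hochster \cite{AH} there is $B=B(d)$ such that $S/J$ has projective dimension at most $B$ whenever $S$ is a polynomial ring over a field and $J$ is generated by at most $d$ forms of degree at most $d$. By the Auslander--Buchsbaum formula, the associated primes of such an ideal have height at most $B$. Put
\[
Y_\nu:=y_{1\nu}\cdots y_{d-\ell,\nu},\qquad
P:=\sum_{i=1}^{\ell}\sum_{\nu=1}^{B+1}w_{i\nu}\,\Delta_i(x)\,Y_\nu .
\]
This is a $d$-linear form, and $a(P)\leq\alpha(\Delta)\leq2$.

Suppose that $P=\sum_{j=1}^rQ_jR_j$ with $2r<\ell$, and let $J$ be generated by all the $Q_j$ and $R_j$. Differentiating in $w_{i\nu}$ we get $\Delta_iY_\nu\in J$. The ideal $(Y_1,\dots,Y_{B+1})$ has height $B+1$, so it contains a non-zero-divisor modulo $J$. Therefore $\Delta_i\in J$ for all $i$. We set $y=w=0$ and discard the generators of degree greater than $\ell-1=\deg\Delta_i$. By the Laplace expansion, the remaining ones contradict Proposition \ref{det}. Thus $r(P)\geq\ell/2>d/4$, and Theorem \ref{main}(2) follows. \qed

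\section{Rough bound for tangent systems}

From now on $\fK=\mF_q$. In this section and the next the characteristic is arbitrary.

\subsection{A lemma on the Jacobian rank}

The following is a variant of the rough bound of \cite{H,AKZ}.

\begin{lemma}\label{rough}
Let $F$ be a system of polynomials of degree at most $e$ on $\fK^N$ and let $\theta:=\log_q(2e)$. Then
\[
\sum_{z\in Z(F)}q^{(1-\theta)\rk dF(z)-N}\leq2 .
\]
\end{lemma}

\begin{proof}
Let $X_\rho$ be the set of $z\in Z(F)$ with $\rk dF(z)=\rho$. Consider $\rho$ linear combinations of the components of $F$ and $N-\rho$ linear combinations of the polynomials $x_i^q-x_i$. For $z\in X_\rho$ the Jacobian determinant of these $N$ polynomials at $z$ is a non-zero polynomial in the coefficients of the combinations. As $X_\rho$ is finite, we can choose the coefficients in $\bar\fK$ so that every $z\in X_\rho$ is an isolated common zero. B\'ezout's theorem gives $|X_\rho|\leq e^\rho q^{N-\rho}$. Since $q^{1-\theta}=q/(2e)$, the sum is at most $\sum_\rho2^{-\rho}$.
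\end{proof}

\subsection{Tangent systems}

\begin{definition}
The \emph{tangent system} of a system $F$ on $\fK^N$ is the system $TF(x,v):=(F(x),dF(x)v)$ on $\fK^{2N}$.
\end{definition}

This operation does not raise the degree, and
\begin{equation}\label{block}
d(TF)(x,v)=\begin{pmatrix}dF(x)&0\\ *&dF(x)\end{pmatrix}.
\end{equation}

Let $f$ be a non-zero system of forms of degree $e$ on $V=\fK^n$. We write the variables of $T^mf$ as $(x,v_0,\dots,v_{m-1})$ with $v_i\in\fK^{2^in}$, and denote by $\pi$ the projection to $x$. A point $\zeta_m\in Z(T^mf)$ has truncations $\zeta_i=(x,v_0,\dots,v_{i-1})\in Z(T^if)$. We attach to it the numbers
\[
\rho_i:=\rk d(T^if)(\zeta_i),\qquad \sigma_i:=\rho_i-\sum_{j<i}\rho_j\qquad(0\leq i\leq m).
\]

\begin{claim}\label{sigma}
\begin{enumerate}
\item $0\leq\sigma_0\leq\sigma_1\leq\dots\leq\sigma_m$.
\item $\rho_{i+j}\leq2^j(\rho_i+\sigma_{i+j}-\sigma_i)$. In particular $\rho_j\leq2^j\sigma_j$.
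\item If $K:=\ker d(T^mf)(\zeta_m)$, then $\codim_V\pi(K)\leq\sigma_m$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\sigma_0=\rho_0$ and $\sigma_{i+1}-\sigma_i=\rho_{i+1}-2\rho_i$, which is non-negative by \eqref{block}. This gives (1), and (2) follows by induction on $j$.

For (3), let $K_i\subset K$ consist of the vectors whose components along $x,v_0,\dots,v_{i-1}$ vanish. Thus $K_0=K\cap\ker\pi$ and $K_m=0$. For $i<m$ the system $T^{i+1}f$ is a part of $T^mf$. So by \eqref{block} the $v_i$-component of a vector in $K_i$ lies in $\ker d(T^if)(\zeta_i)$, and $\dim K_i/K_{i+1}\leq2^in-\rho_i$. Therefore
\[
\dim\pi(K)\geq(2^mn-\rho_m)-\sum_{i<m}(2^in-\rho_i)=n-\sigma_m .\qedhere
\]
\end{proof}

\subsection{An almost unobstructed point}

Let $\fm$ be the maximal ideal of the algebra $\fK[t_1,\dots,t_e]/(t_1^2,\dots,t_e^2)$. Given a system $F$ on $\fK^N$ and $\zeta\in Z(F)$, we call a zero of $F$ in $\zeta+\fK^N\otimes\fm$ a \emph{lift} of $\zeta$. Since $F(x+tv)=F(x)+t\,dF(x)v$ when $t^2=0$, the lifts are the points of $Z(T^eF)$ lying over $\zeta$. If the scheme $F=0$ is smooth at $\zeta$ with tangent space $K$, there are $q^{(2^e-1)\dim K}$ lifts. We now find a point with nearly that many.

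\begin{proposition}\label{point}
Let $q\geq q_0(e,\eta)$ and $\alpha:=\alpha(f)$. Then $\alpha\geq1/2$. Moreover there are $m\geq0$ and $\zeta\in Z(T^mf)$ such that, with $K:=\ker d(T^mf)(\zeta)$,
\begin{enumerate}
\item $\codim_V\pi(K)\leq(1+3\eta)\alpha$;
\item $\zeta$ has at least $q^{(2^e-1)\dim K-2\eta\alpha}$ lifts.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{q0} the number $\theta=\log_q(2e)$ satisfies $2^M\theta\leq\eta/4$, and so $\theta\leq\eta/8$. A non-zero form of degree $e$ vanishes on at most a fraction $e/q$ of $V$. Hence $\alpha\geq1-\theta\geq1/2$.

Choose $\zeta_0$ uniformly in $Z(f)$. Given $\zeta_i$, let $\zeta_{i+1}:=(\zeta_i,v_i)$ with $v_i$ uniform in $\ker d(T^if)(\zeta_i)$. A given point of $Z(T^Mf)$ then occurs with probability
\[
q^{\alpha-n}\prod_{i<M}q^{\rho_i-2^in}=q^{\alpha+\rho_M-\sigma_M-2^Mn}.
\]
So Lemma \ref{rough}, applied to $T^Mf$, says that $\mE\,q^{\sigma_M-\theta\rho_M-\alpha}\leq2$. By Jensen's inequality and Claim \ref{sigma}(2),
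\[
(1-\eta/4)\,\mE\sigma_M\leq\mE(\sigma_M-\theta\rho_M)\leq\alpha+\log_q2\leq\alpha+\theta\leq(1+\eta/4)\alpha .
\]
It follows that $\mE\sigma_M\leq(1+\eta)\alpha$.

The sequence $\sigma_i$ is non-negative and non-decreasing, and $M/e\geq2^e/\eta^2$. Hence there is $m\in\{0,e,2e,\dots,M-e\}$ with
\[
2^e\,\mE(\sigma_{m+e}-\sigma_m)\leq\eta^2\,\mE\sigma_M .
\]
Put $\delta:=2^e\,\mE(\sigma_{m+e}-\sigma_m\mid\zeta_m)$. Both $\sigma_m$ and $\delta$ are non-negative functions of $\zeta_m$, and
\[
\mE(\sigma_m+\delta/\eta)\leq(1+\eta)\,\mE\sigma_M\leq(1+3\eta)\alpha .
\]
We fix a value $\zeta$ of $\zeta_m$ at which $\sigma_m+\delta/\eta\leq(1+3\eta)\alpha$. Then $\delta\leq2\eta\alpha$, and (1) follows from Claim \ref{sigma}(3).

Let $N:=2^mn$, so that $\dim K=N-\rho_m$. Conditionally on $\zeta_m=\zeta$, a given lift $\zeta_{m+e}$ of $\zeta$ occurs with probability $q^{-W}$, where by Claim \ref{sigma}
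\[
W:=\sum_{j<e}(2^jN-\rho_{m+j})\geq(2^e-1)\dim K-2^e(\sigma_{m+e}-\sigma_m).
\]
The number of lifts equals $\mE(q^W\mid\zeta_m=\zeta)$. By Jensen's inequality it is at least $q^{(2^e-1)\dim K-\delta}$, which proves (2).
\end{proof}

\section{A formal graph on which the equations almost vanish}

In this section we return from the tangent system to the space $V$.

\subsection{Polarization}

For a system $H$ of formal power series on a vector space $U$ we denote by $H_j$ its homogeneous part of degree $j$. We let $\tilde H_j(u_1,\dots,u_j)$ be the coefficient of $t_1\cdots t_j$ in $H(t_1u_1+\dots+t_ju_j)$. This is a system of $j$-linear forms on $U^j$, and $\tilde H_j(u,\dots,u)=j!\,H_j(u)$. Restricting generators to the diagonal we see that
\begin{equation}\label{diag}
\gamma(H_j)\leq\gamma(\tilde H_j)\qquad\text{if }\operatorname{char}\fK>j .
\end{equation}
We also need a standard fact, compare \cite{L}.

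\begin{claim}\label{affine}
Let $h$ be a system of polynomials on $U^j$ which is affine in each of the $j$ arguments, and let $h'$ be its $j$-linear part. Then $|Z(h)|\leq|Z(h')|$.
\end{claim}

\begin{proof}
If all arguments but one are fixed, the solution set is empty or a coset of the solution set of the homogeneous system. So the number of zeros does not decrease when we delete the terms which do not involve that argument. We do this for each argument in turn.
\end{proof}

\subsection{Construction of the graph}

\begin{proposition}\label{graph}
Let $q\geq q_0(e,\eta)$ and let $f$ be a non-zero system of forms of degree $e$ on $V$. There are a point $z\in Z(f)$, a decomposition $V=U\oplus U'$ and a formal power series $\omega:U\to U'$ without terms of degree less than $2$, all defined over $\fK$, such that
\begin{enumerate}
\item $\dim U'\leq(1+3\eta)\alpha(f)$;
\item the series $H(u):=f(z+u+\omega(u))$ satisfies $\alpha(\tilde H_j)\leq2\eta\,\alpha(f)$ for $1\leq j\leq e$.
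\end{enumerate}
\end{proposition}

\begin{proof}
Take $m,\zeta,K$ from Proposition \ref{point}, and write $F:=T^mf$, $N:=2^mn$ and $\alpha:=\alpha(f)$. Put $z:=\pi(\zeta)$ and $U:=\pi(K)$, and let $U'$ be any complement of $U$. Then (1) holds. Let $\lambda:U\to K$ be a linear section of $\pi$. Since $K+\pi^{-1}(U')=\fK^N$, we can choose a complement $K'$ of $K$ with $\pi(K')\subset U'$.

Let $F'$ consist of $N-\dim K$ components of $F$ whose differentials at $\zeta$ are independent. By the formal implicit function theorem there is a power series $\chi:K\to K'$, without terms of degree less than $2$, such that the zeros of $F'$ in $\zeta+\fK^N\otimes\fm$ are exactly the points
\[
\zeta+y+\chi(y),\qquad y\in K\otimes\fm .
\]
Define
\[
G(y):=f\bigl(\pi(\zeta+y+\chi(y))\bigr),\qquad \omega:=\pi\circ\chi\circ\lambda .
\]
Then $\omega$ takes values in $U'$ and $H=G\circ\lambda$.

Every lift of $\zeta$ is a zero of $F'$ and of $f\circ\pi$, as both are parts of $F$. So by Proposition \ref{point}(2) a uniformly random $y\in K\otimes\fm$ satisfies $G(y)=0$ with probability at least $q^{-2\eta\alpha}$. The same is then true of $y+\sum_{i\leq j}t_i\lambda(u_i)$, where $u_1,\dots,u_j\in U$ are uniform and independent of each other and of $y$. Hence we can fix $y$ so that
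\[
G\bigl(y+t_1\lambda(u_1)+\dots+t_j\lambda(u_j)\bigr)=0
\]
for at least a fraction $q^{-2\eta\alpha}$ of the tuples $(u_1,\dots,u_j)$.

Let $h(u_1,\dots,u_j)$ be the coefficient of $t_1\cdots t_j$ on the left side. It is affine in each $u_i$ because $t_i^2=0$. A term of $h$ which involves all the $u_i$ cannot involve $y\in K\otimes\fm$. So the $j$-linear part of $h$ is $\tilde H_j$, and (2) follows from Claim \ref{affine}.
\end{proof}

\section{Proof of Theorems \ref{systems} and \ref{main}(3)}

We keep the notation of Proposition \ref{graph}. For $x=u+u'\in U\oplus U'$ put $\mu(x):=u'-\omega(u)$. This series has no constant term, and
\begin{equation}\label{mu}
z+x=\bigl(z+u+\omega(u)\bigr)+\mu(x).
\end{equation}
Let $\mu_1,\dots,\mu_c$ be its coordinates, where $c:=\dim U'$. Let $J_s$ be the ideal generated by the homogeneous parts of the $\mu_i$ of degrees $1,\dots,s$. It has at most $sc$ generators.

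\subsection{Proof of Theorem \ref{systems}}
We may assume that $f\neq0$. By \eqref{mu},
\begin{equation}\label{cong}
f(z+x)\equiv H(u)\pmod{(\mu_1,\dots,\mu_c)}
\end{equation}
in the ring of power series in $x$. The part of degree $e$ of the left side is $f(x)$. Therefore $f(x)\equiv H_e(u)$ modulo $J_e$. Writing $f':=\tilde H_e$ and using \eqref{diag}, we obtain
\[
\gamma(f)\leq(1+3\eta)\,e\,\alpha(f)+\gamma(f'),\qquad\alpha(f')\leq2\eta\,\alpha(f).
\]

The system $f'$ again consists of forms of degree $e$ over $\fK$. If it is non-zero we repeat the step, which is allowed because $q_0$ does not depend on the number of variables. Every non-zero system has $\alpha\geq1/2$ by Proposition \ref{point}, so we reach the zero system after finitely many steps. Summing the geometric series and using $\eta\leq1/8$, we get
\[
\gamma(f)\leq\frac{1+3\eta}{1-2\eta}\,e\,\alpha(f)\leq(1+8\eta)\,e\,\alpha(f).
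\]
This proves Theorem \ref{systems}, and with it Theorem \ref{main}(1). \qed

\subsection{Proof of Theorem \ref{main}(3)}
Let $P\neq0$. Put $e:=d-1$ and $\eta:=\ep/(8d)$, and apply Proposition \ref{graph} to the system $f:=\nabla P$, which is non-zero by Euler's formula. Let $I$ be the ideal generated by the components of $H_1,\dots,H_e$, and let $R(u):=P(z+u+\omega(u))$. By \eqref{mu},
\[
P(z+x)\equiv R(u)+\langle H(u),\mu(x)\rangle\pmod{(\mu_1,\dots,\mu_c)^2}.
\]

We compare the parts of degree $d$. On the left we get $P(x)$. The part of degree $d$ of an element of $(\mu_1,\dots,\mu_c)^2$ lies in $J_{\lfloor d/2\rfloor}$. That of $\langle H,\mu\rangle$ lies in $I$, since $H$ and $\mu$ have no constant terms. By the chain rule the partial derivatives of $R_d$ lie in $I$, so $R_d\in I$ by Euler's formula. Thus $P\in J_{\lfloor d/2\rfloor}+I$.

For $j\leq e$ we have $q\geq q_0(j,1/8)$, so \eqref{diag} and Theorem \ref{systems} give $\gamma(H_j)\leq2j\,\alpha(\tilde H_j)\leq4j\eta\,\alpha(f)$. Hence $P$ lies in an ideal generated by at most
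\[
\bigl((1+3\eta)\lfloor d/2\rfloor+2d^2\eta\bigr)\alpha(f)\leq(1+8d\eta)\lfloor d/2\rfloor\,\alpha(f)
\]
forms of degrees between $1$ and $d-1$. Here we used $d\leq3\lfloor d/2\rfloor$. \qed

\begin{remark}\label{small}
In any characteristic $p$ the argument gives the following bound. Write $e=d-1=e_1+\dots+e_s$ with $1\leq e_i<p$, and put $E:=\prod_i(e_i+1)-1$. Then $r(P)\leq(1+\ep)E\,a(P)$ for all $d$-linear forms once $q\geq q_1$.

Indeed, after grouping its arguments, an $e$-linear system $f$ has multidegree $(e_1,\dots,e_s)$. Take the part of this multidegree in \eqref{cong}. Only $E$ multihomogeneous parts of each $\mu_i$ occur. The corresponding part of $H(u)$ is obtained from $\tilde H_e$ by a linear substitution and division by $\prod_ie_i!$. So $\gamma(f)\leq Ec+\gamma(\tilde H_e)$, and we iterate as before.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKZ} Adiprasito, K., Kazhdan, D., Ziegler, T. {\em On the Schmidt and analytic ranks for trilinear forms}. arXiv:2102.03659.

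\bibitem{AH} Ananyan, T., Hochster, M. {\em Small subalgebras of polynomial rings and Stillman's conjecture}. J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem{BL} Baily, B., Lampert, A. {\em Strength is bounded linearly by Birch rank}. Preprint, 2024.

\bibitem{CY} Chen, Q., Ye, K. {\em Partition rank and analytic rank over finite field}. arXiv:2611.30721.

\bibitem{CZ} Chen, Q., Zhao, Y. {\em Lower bounds on the strength of the determinant}. Preprint (reference given from memory).

\bibitem{CM1} Cohen, A., Moshkovitz, G. {\em Structure vs.\ randomness for bilinear maps}. Discrete Analysis 2022:12.

\bibitem{CM2} Cohen, A., Moshkovitz, G. {\em Partition and analytic rank are equivalent over large fields}. Duke Math. J. 172 (2023), 2433--2470.

\bibitem{F} Fulton, W. {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{GGIL} Gesmundo, F., Ghosal, P., Ikenmeyer, C., Lysikov, V. {\em Degree-restricted strength decompositions and algebraic branching programs}. FSTTCS 2022.

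\bibitem{GW} Gowers, W. T., Wolf, J. {\em Linear forms and higher-degree uniformity for functions on $\mF_p^n$}. Geom. Funct. Anal. 21 (2011), 36--69.

\bibitem{H} Hrushovski, E. {\em The elementary theory of the Frobenius automorphisms}. arXiv:math/0406514.

\bibitem{KLP} Kazhdan, D., Lampert, A., Polishchuk, A. {\em Schmidt rank and singularities}. Ukrainian Math. J. 75 (2024).

\bibitem{LM} Lampert, A., Moshkovitz, G. {\em Slice rank and partition rank of the determinant}. ITCS 2026, LIPIcs 362, article 90.

\bibitem{LVZ} Leykin, A., Verschelde, J., Zhao, A. {\em Newton's method with deflation for isolated singularities of polynomial systems}. Theoret. Comput. Sci. 359 (2006), 111--122.

\bibitem{L} Lovett, S. {\em The analytic rank of tensors and its applications}. Discrete Analysis 2019:7.

\bibitem{MZ1} Moshkovitz, G., Zhu, D. G. {\em Quasi-linear relation between partition and analytic rank}. arXiv:2211.05780.

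\bibitem{MZ2} Moshkovitz, G., Zhu, D. G. {\em Schur complements for tensors and multilinear commutative rank}. arXiv:2603.11038.

\bibitem{S} Schmidt, W. M. {\em The density of integer points on homogeneous varieties}. Acta Math. 154 (1985), 243--296.

\end{thebibliography}
\end{document}
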